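\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bx}{\mathbf x}
\newcommand{\btau}{\boldsymbol\tau}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Size, uniqueness and stability against arbitrary deformations
of the hedgehog soliton in the SU(3)$_f$ Skyrme model with massive mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baryon spectra in the Skyrme model are built on a hedgehog soliton whose
profile is not known in closed form. Its dependence on symmetry breaking and
its stability are determined here from the field equation, with no trial
function and no numerical input. For every pion mass, and with a derivative
symmetry breaking term included, the profile is unique. Each of its level radii
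decreases strictly with $m=m_\pi/(ef_\pi)$, but more slowly than $1/m$.
For $f_K=f_\pi$, any Skyrme charge $e$ and any $m_K\ge m_\pi\ge0$, the second
variation of the energy is nonnegative in every pion, kaon and $\eta$ partial
wave, and it vanishes only on the symmetry modes. Consequently the hedgehog is,
up to symmetries, a strict local minimum of the energy among all SU(3) fields.
The ordinary SU(2) skyrmion, massless or massive, is a special case.
\end{abstract}

\maketitle

\section{Introduction}

In the Skyrme model \cite{sky,wit} a baryon is a quantized rotation of one
classical field, the hedgehog \cite{anw,gua}. The moments of inertia, and with
them the masses of the ${\bf 8}$, ${\bf 10}$ and higher multiplets, are
functionals of its profile $F$. The construction assumes that $F$ is
unambiguous, that no small deformation lowers the energy, and that the
collective coordinates account for all zero modes.

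Duplan\v ci\'c, Pa\v sagi\'c and Trampeti\'c \cite{DPT} studied how symmetry
breaking changes the soliton. They inserted $F=2\arctan(x_0'^2/x^2)$, with
$x=ef_\pi r$, into the classical mass and minimized over the size $x_0'$.
Their main result is
\begin{equation}
x_0'^2=\frac{15}{8}\left[1-\tfrac34b+
\sqrt{(1-\tfrac34b)^2+\tfrac{15}2m^2}\right]^{-1},
\qquad m=\frac{m_\pi}{ef_\pi}.
\label{DPT}
\end{equation}
Here $b$ measures the derivative symmetry breaking term. It equals
$-8\beta'/f_\pi^2$ in their notation, and is $0$ or about $0.026$ in their
fits. They concluded that symmetry breaking makes the soliton shrink.
Equation (\ref{DPT}) describes a minimum within a one-parameter family of
functions that do not solve the field equation.

The rigorous results on the true hedgehog that we know of concern massless
pions and spherically symmetric fields. Existence is due to Kapitanski and
Ladyzhenskaya \cite{KL}, and uniqueness and monotonicity to McLeod and Troy
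\cite{MT}. Creek, Donninger, Schlag and Snelson \cite{CDSS} gave a
computer-assisted proof of linear stability against radial perturbations.
Jeong \cite{Jeong} has recently treated soliton resolution in the same symmetry
class. Non-spherical pion and kaon fluctuations have been studied numerically
\cite{WE,CK}. Minimizers of unit baryon number exist \cite{Est}, but have not
been identified with the hedgehog. For planar magnetic skyrmions, which have a
different energy, stability \cite{LM} and global minimality \cite{planar} are
known. For Skyrme's own soliton we know of no proof that it is even a local
minimum once spherical symmetry is dropped.

The present work establishes the following.
\begin{itemize}
\item For all $m\ge0$ and $0\le b\le\frac13$ the exact profile is unique. Its
inverse function $X_m(F)$ satisfies $(m/m')X_m<X_{m'}<X_m$ whenever $m<m'$
(Theorem \ref{T1}).
\item For $f_K=f_\pi$ and all $m_K\ge m_\pi\ge0$, the hedgehog has no negative
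mode among SU(3) fluctuations. Its only zero modes are translations and
unbroken flavor rotations (Theorem \ref{T2}).
\item In the same range it is a strict local minimum of the full nonlinear
energy, modulo those symmetries (Theorem \ref{T3}). This is the main result.
The competing fields need not be symmetric, nor have gradients close to that of
the hedgehog.
\end{itemize}

The material is arranged in three parts.
\begin{itemize}
\item We first derive three inequalities for the profile. They make the energy
convex in the inverse function, which gives uniqueness and the shrinking law.
\item We then use the same inequalities to complete squares in every partial
wave, and pass from the second variation to the nonlinear energy.
\item The last section compares the results with earlier ones and lists what
remains open.
\end{itemize}

\section{Exact soliton of the minimal ${\rm SU(3)}_f$ extended Skyrme model}

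\subsection{Basics of the model}

We measure lengths in units of $1/(ef_\pi)$ and energies in units of
$f_\pi/(2e)$. For flavor matrices put
$\langle A,B\rangle=\frac12\re\Tr A^\dagger B$ and $|A|^2=\langle A,A\rangle$.
The Wess--Zumino term does not contribute to the energy. For $f_K=f_\pi$ the
static energy of $U(\bx)\in{\rm SU(3)}$ is
\begin{equation}
E[U]=\int d^3x\Big\{\sum_i|\partial_iU|^2
+\frac14\sum_{i<j}\big|[U^\dagger\partial_iU,U^\dagger\partial_jU]\big|^2
+\re\Tr M(1-U)\Big\},
\label{E}
\end{equation}
where $M=\diag(m^2,m^2,2\mu^2-m^2)$ and $\mu=m_K/(ef_\pi)\ge m$. The boundary
condition at infinity is $U-1\in L^6$. The hedgehog is
$U_0=\diag(e^{iF(x)\btau\cdot\hat\bx},1)$. A prime denotes $d/dx$, a dot
denotes $x\,d/dx$, and
\begin{equation}
s=\sin F,\quad c=\cos F,\quad \alpha=F'^2,\quad \beta=\frac{s^2}{x^2},\quad
V=2m^2(1-c),\quad \rho=1-b(1-c).
\end{equation}
The classical mass of Ref.~\cite{DPT} is $2\pi f_\pi I/e$, with
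\begin{equation}
I[F]=\int_0^\infty dx\,x^2\left[\rho(\alpha+2\beta)+2\alpha\beta+\beta^2+V\right].
\label{I}
\end{equation}
For $b=0$ one has $E[U_0]=4\pi I$. We allow $0\le b\le\frac13$, so that
$\rho\ge\frac13\ge b$. The Euler--Lagrange equation is
\begin{equation}
(\rho x^2+2s^2)F''+2\rho xF'+(2sc-\tfrac12bsx^2)F'^2
=2sc(\rho+\beta)-bs^3+m^2x^2s.
\label{EL}
\end{equation}
By a \emph{profile} we mean a solution with $I<\infty$, $0\le F\le\pi$,
$F(0)=\pi$ and $F(\infty)=0$.

A profile is obtained by minimizing $I$. Replacing $F$ by $\arccos(\cos F)$
leaves $I$ unchanged, so a minimizing sequence may be taken with values in
$[0,\pi]$. The bounds $\int c'^2dx\le I/2$ and $F^2\le3I/x$ give a uniformly
convergent subsequence. Its limit is a minimizer because the integrand is
nonnegative and convex in $F'$. Every profile is analytic for $x>0$, and there
it cannot touch the constant solutions $0$ and $\pi$.

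Define
\begin{equation}
k=-\frac{xF'}{s},\qquad \theta=1+kc,\qquad
p=\alpha(\rho+2\beta)-2\rho\beta-\beta^2-V.
\end{equation}
Thus $k$ is the ratio of radial to tangential strain \cite{Man}, and $p$ is the
radial pressure. One has $\alpha=k^2\beta$, $\dot c=ks^2$ and
$\dot\beta=-2\theta\beta$. Equation (\ref{EL}) gives
\begin{align}
(\rho+2\beta)\dot k&=(\rho+4\beta)k\theta-2(\rho+\beta)(k+c)-m^2x^2
-\tfrac12bs^2(k^2-2),\label{k}\\
\dot p&=-4(\alpha-\beta)(\rho+\beta).\label{p}
\end{align}

\subsection{Shape of the profile function $F(x)$}

We begin at the origin. Write (\ref{k}) as $\dot k=-\sigma(k-1)+S$, where
\begin{equation}
\sigma=\frac{(\rho+4\beta)k+2(\rho+\beta)}{\rho+2\beta},\qquad
S=\frac{(1+c)\left[(\rho+4\beta)k^2-2(\rho+\beta)
-\frac12b(1-c)(k^2-2)\right]-m^2x^2}{\rho+2\beta}.
\end{equation}
For $k\ge0$, uniformly in $\beta$, we have $\sigma\ge k+1$,
$|\sigma-3|\le2|k-1|$ and $|S|\le C(1+c+x^2)(1+k^2)$.

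For small $x$, $\dot k>0$ at every zero of $k$. If $k\le0$ at such an $x$, then
$k<0$ on $(0,x)$ and $F$ exceeds $\pi$. Hence $k>0$ near the origin. Now fix
$\epsilon>0$ and follow the solution inwards from a sufficiently small $x$. If
$k\ge1+\epsilon$ there, then $\dot k\le-(k^2-1)/2$ and $k$ blows up at a
positive radius. If $k\le1-\epsilon$, then $\dot k\ge\epsilon/2$ and $k$
reaches zero. Both are impossible, so $k\to1$ as $x\to0$.

It follows that $\dot s/s=-kc\to1$, so $S=O(x)$. Integrating the equation for
$k-1$ gives $k-1=O(x)$. Then $\theta=O(x)$, and $\beta$ tends to a limit
$\beta_0\in(0,\infty)$. Therefore $(1+c)/x^2\to\beta_0/2$, and a second
integration gives
\begin{equation}
\frac{k-1}{x^2}\to k_2=\frac{\beta_0}{10}
\left[\frac{2\beta-\rho+b-V/(2\beta)}{\rho+2\beta}\right]_{x=0}
\le\frac{\beta_0}{10},\qquad
\frac{\theta}{x^2}\to\frac{\beta_0}2-k_2>0.
\label{origin}
\end{equation}

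At the other end, (\ref{p}) gives
\begin{equation}
x^{-2}(x^3p)'=\dot p+3p=2\alpha\beta+\beta^2-\rho(\alpha+2\beta)-3V,
\label{vir}
\end{equation}
which is negative for $x^2>6$. Finite energy implies
$\liminf_{x\to\infty}x^3|p|=0$. Hence $p>0$ for large $x$.

Next we show that $k>1$ everywhere. Put $\Psi=\rho/\beta+V/\beta^2$, so that
\begin{equation}
p=\beta^2(1-\Psi)+(\rho+2\beta)(\alpha-\beta).
\label{Psi}
\end{equation}
A dot multiplies the two terms of $\Psi$ by $2\theta+bks^2/\rho$ and
$4\theta-k(1+c)$, respectively. These factors are affine in $k$ and nonnegative
at $k=\pm1$. Thus $\Psi$ is nondecreasing wherever $|k|\le1$. Also, at $k=1$,
\begin{equation}
(\rho+2\beta)\dot k=(1+c)\Big[2\beta-\rho+\tfrac12b(1-c)-\frac V{2\beta}\Big]
\ge(1+c)\beta(2-\Psi).
\label{cross}
\end{equation}
Suppose that $x_1=\inf\{x>0:k\le1\}$ is finite. Then $\Psi(x_1)\ge2$, by
(\ref{cross}) if $x_1>0$ and by (\ref{origin}) if $x_1=0$. So $p(x_1)<0$. Let
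$x_2$ be the next zero of $p$. By analyticity $\dot p>0$ just before $x_2$,
which by (\ref{p}) means $|k|<1$. Let $(x_3,x_2)$ be the maximal interval on
which this holds. Then $x_3\ge x_1$, and at $x_3$ we have $\alpha=\beta$ and
$p<0$. Hence $\Psi(x_2)\ge\Psi(x_3)>1$. Now (\ref{Psi}) gives $p(x_2)<0$, a
contradiction.

So $k>1$. By (\ref{p}) the pressure decreases, and it is therefore positive
everywhere. Finally, at a zero of $\theta$ we would have $c=-1/k$ and
$k+c=ks^2$. Equation (\ref{k}) then gives $\dot k<0$, so
$\dot\theta=c\dot k+k^2s^2>0$. Since $\theta$ is positive near the origin, it
has no first zero. We have shown that every profile satisfies
\begin{equation}
k>1,\qquad\theta>0,\qquad p>0\qquad(0<x<\infty).
\label{shape}
\end{equation}

Two consequences will be used. First, $k>1$ says that $x\tan(F/2)$ decreases,
so $F=O(1/x)$. Second, the function $N=k+2k^2c-c-\dot k$ is positive, because
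(\ref{k}) gives
\begin{equation}
(\rho+2\beta)N=\rho(k\theta+k+c)+m^2x^2+\tfrac12bs^2(k^2-2)>(1+c)(\rho-b)\ge0.
\label{N}
\end{equation}

\subsection{Uniqueness of the profile and its response to symmetry breaking}

Since $F$ decreases strictly, we may use its inverse $X(F)$ as the unknown, as
one does for displacement convexity \cite{McC}. Put $P=-dX/dF$ and apply
Fubini's theorem to the mass term. Then $I=\int_0^\pi{\cal L}\,dF$, with
\begin{equation}
{\cal L}=\frac{\rho X^2+2s^2}{P}+\Big(2\rho s^2+\frac{s^4}{X^2}\Big)P
+\frac23m^2sX^3.
\label{L}
\end{equation}
Under $\delta X=uX$, $\delta P=gP$, the second-order change of ${\cal L}$ is
\begin{equation}
X^2P\left[\rho\alpha(g-u)^2+\beta^2(2k^2g^2-2gu+3u^2)\right]+2m^2sX^3u^2.
\end{equation}
This is positive definite for $k^2>\frac16$. The condition $k>1$ reads $X>sP$,
which is linear. Thus all profiles, and all their dilates, lie in a convex cone
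on which ${\cal L}$ is strictly convex. The Euler--Lagrange expression is
\begin{equation}
{\cal E}[X]={\cal L}_X+\frac{d{\cal L}_P}{dF}
=XP\left[\dot p+4(\alpha-\beta)(\rho+\beta)\right].
\end{equation}

Let $X$ and $Y$ be dilates of profiles, possibly belonging to other masses,
both with finite energy $I$. We claim that
\begin{equation}
{\cal E}[X]\le0\le{\cal E}[Y]\quad\Longrightarrow\quad X\le Y.
\label{comp}
\end{equation}
Otherwise let $J$ be a component of the set where $X>Y$. Strict convexity and
integration by parts give
\[
\int_J({\cal L}[Y]-{\cal L}[X])>\int_J{\cal E}[X](Y-X)\ge0,\qquad
\int_J({\cal L}[X]-{\cal L}[Y])>\int_J{\cal E}[Y](X-Y)\ge0,
\]
which is absurd. It remains to check the boundary terms ${\cal L}_P(Y-X)$,
where ${\cal L}_P=-x^2(p+V)$. They vanish at interior endpoints, and at $F=\pi$
by (\ref{origin}). As $F\to0$ they are $O(k^2F)$, since $X,Y=O(1/F)$. For each
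of the two functions $k^2F\to0$ along some sequence, because
$-\dot F\ge{\rm const}\cdot\sqrt F$ would make $F$ vanish at a finite radius.
Integrating up to that sequence proves (\ref{comp}).

If moreover ${\cal E}[X]<{\cal E}[Y]$ everywhere, then $X<Y$. Indeed, at a
point of contact $X_F=Y_F$ and $X_{FF}\le Y_{FF}$. The second derivative enters
${\cal E}$ with the negative coefficient $-{\cal L}_{PP}$, so
${\cal E}[X]\ge{\cal E}[Y]$ there.

Applied to two profiles of the same mass, (\ref{comp}) gives uniqueness. For
$m<m'$ we have ${\cal E}_m[X_{m'}]=-2(m'^2-m^2)sX_{m'}^2<0$, so $X_{m'}<X_m$.

For the opposite bound let $m>0$ and $\lambda=m'/m$. The $\sigma$-model, Skyrme
and mass parts of ${\cal E}$ are homogeneous in $X$ of degrees $0$, $-2$ and
$2$. The Skyrme part is
\[
XP\Big[x\frac d{dx}(2\alpha\beta-\beta^2)+4\beta(\alpha-\beta)\Big]
=-4XP\beta^2kN .
\]
Hence ${\cal E}_{m'}[X_m/\lambda]=-4(\lambda^2-1)XP\beta^2kN$, with the right
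side evaluated on $X_m$. This is negative by (\ref{N}), so
$X_m/\lambda<X_{m'}$. We have proved the following.

\begin{theorem}\label{T1}
For every $m\ge0$ and $0\le b\le\frac13$ there is exactly one profile. It
minimizes $I$ and satisfies {\rm(\ref{shape})}. At fixed $b$, for $0\le m<m'$
and $0<F<\pi$,
\begin{equation}
\frac m{m'}\,X_m(F)<X_{m'}(F)<X_m(F).
\label{shrink}
\end{equation}
\end{theorem}

The exact counterpart of $x_0'$ is $x_0=X(\pi/2)$. For $F<\pi/2$ we have
$x_0<X<x_0\cot(F/2)$ and $\rho\ge\frac23$. The Skyrme part of (\ref{L}) is at
least $3s^3/X$, and the $\sigma$-model part is at least $2\sqrt2\rho sX$.
Integrating over this range and comparing with the energy of the arctan
function, we find
\[
\frac{3\pi-4}{4x_0}<I\le\frac{45\pi}{8\sqrt2\,x_0'},\qquad
\frac{4\sqrt2}3x_0+\frac23m^2x_0^3<I\le
\frac{3\pi}{\sqrt2}\Big(2x_0'+\frac83m^2x_0'^3\Big).
\]
So $x_0'/10<x_0<8x_0'$ for all $m$. The constants are crude, but they show that
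the true size is of order $m^{-1/2}$ at large mass.

\subsection{Pion fluctuations}

From here on $b=0$, and (\ref{EL}) reads
\begin{equation}
[(x^2+2s^2)F']'=2sc(1+\alpha+\beta)+m^2x^2s.
\label{EL0}
\end{equation}
For a variation $U_\epsilon=U_0+\epsilon\zeta+\dots$, let $Q(\zeta)$ be the
coefficient of $\epsilon^2$ in $E[U_\epsilon]$. In this subsection and the
next, variations are smooth and compactly supported away from the origin.

Conjugation by $e^{it\lambda_8}$ fixes $U_0$ and acts by a phase on the kaon
directions. These directions therefore have no first variation and decouple in
$Q$. For $\tilde U\in{\rm SU(2)}$, the energy of $e^{i\phi\lambda_8}\tilde U$
is even in $\phi$, so the same is true of the $\eta$ direction. By spherical
symmetry the remaining first variation is (\ref{EL0}). Thus $U_0$ is a critical
point of $E$, and the three sectors can be treated separately.

Since $F'<0$ and $s>0$, every SU(2) fluctuation comes from a displacement,
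$U_\epsilon(\bx+\epsilon\mathbf v)=U_0(\bx)$. Put $G_{ij}=\partial_jv_i$ and
use a frame with one radial ($r$) and two tangential ($T$) directions. The
Skyrme term of an SU(2) field is the sum of the squared $2\times2$ minors of
its gradient \cite{Man}. A change of variables gives
\begin{equation}
E[U_\epsilon]=\int d^3x\left\{\big(|\Lambda(1+\epsilon G)^{-1}|^2+V\big)
\det(1+\epsilon G)
+\frac{|(1+\epsilon G)\tilde\Lambda|^2}{\det(1+\epsilon G)}\right\}.
\end{equation}
Here $\Lambda=\diag(F',s/x,s/x)$, $\tilde\Lambda$ is its cofactor matrix, and
the squared norm of a real matrix is the sum of its squared entries. The
$\epsilon^2$ term of the integrand is
\begin{align}
q={}&\alpha(1+2\beta)G_{rr}^2+\beta(1+\beta)|G_{Tr}|^2+\alpha(1+\beta)|G_{rT}|^2
+\beta(1+\alpha)\big(|G_{TT}|^2-2\det G_{TT}\big)\nonumber\\
&+\beta^2(\tr G_{TT})^2-(\alpha+\beta^2-V)G_{rr}\tr G_{TT}\nonumber\\
&+(\alpha+2\alpha\beta+\beta^2-V)\,G_{rT}\cdot G_{Tr}
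+(\alpha-\beta^2+V)\det G_{TT}.
\end{align}

Let $Y$ be a real normalized spherical harmonic of degree $\ell$, let
$L=\ell(\ell+1)$, and let $\nabla_S$ be the derivative on the unit sphere. By
O(3) invariance, $Q$ is a sum over the electric and magnetic modes
\[
\mathbf v=x\,[u(x)Y\hat\bx+h(x)\nabla_SY],\qquad
\mathbf v=x\,h(x)\,\hat\bx\times\nabla_SY.
\]
For an electric mode put $g=\dot u+u$, $y=\dot h+h$ and $w=u-h$. Then
\[
G_{rr}=gY,\quad G_{Tr}=y\nabla_SY,\quad G_{rT}=w\nabla_SY,\quad
G_{TT}=uY\,1+h\nabla_S^2Y.
\]
The angular integrals of $|\nabla_SY|^2$, $|\nabla_S^2Y|^2$ and
$\det\nabla_S^2Y$ are $L$, $L(L-1)$ and $L/2$. Therefore
$Q=\int x^2q_\ell\,dx$, where
\begin{align}
q_\ell={}&\alpha(1+2\beta)g^2+L\beta(1+\beta)y^2+L\alpha(1+\beta)w^2
+L(L-2)\beta(1+\alpha)h^2\nonumber\\
&+\beta^2(2u-Lh)^2-(\alpha+\beta^2-V)g(2u-Lh)\nonumber\\
&+L(\alpha+2\alpha\beta+\beta^2-V)wy
+(\alpha-\beta^2+V)(u^2-Luh+\tfrac12Lh^2).
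\label{ql}
\end{align}

An expression $D[f]=\dot f+3f$ integrates to zero against $x^2dx$. We subtract
one such term, using (\ref{vir}) and
$\dot p+2\dot\beta+2(p+2\beta)=-2(\alpha-\beta^2+2\beta kc+V)$:
\begin{align}
\tilde q_\ell\equiv{}&q_\ell-D\big[Vu^2+L(p+2\beta)uh-\tfrac12Lph^2\big]\nonumber\\
={}&\alpha(1+2\beta)g^2-2(\alpha+\beta^2)gu
+[\alpha+3\beta^2+L\alpha(1+\beta)-\dot V]u^2
+L\beta(1+\beta)\dot h^2+2L\beta^2u\dot h\nonumber\\
&-2L\beta(\alpha-\beta)gh+4L\beta(kc-\beta)uh
+L\beta[(L-2)(1+\alpha)+L\beta]h^2.
\label{qt}
\end{align}
Completing squares gives
\begin{align}
\tilde q_\ell={}&\alpha\dot u^2-\dot Vu^2
+L\beta\big[\dot h^2+(ku+2ch)^2+(L-2-4c^2)h^2\big]\nonumber\\
&+\beta^2\big[L(\dot h+u)^2+2(g-\tfrac12u)^2+\tfrac52(u-\tfrac45Lh)^2
+\tfrac25L(L-5)h^2\big]\nonumber\\
&+\beta(\alpha-\beta)\big[2(g-\tfrac12Lh)^2+Lu^2+\tfrac12L(L-4)h^2\big].
\label{sos}
\end{align}
By (\ref{shape}), $\alpha>\beta$ and $\dot V\le0$. Every term is therefore
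nonnegative for $L=0$ and for $L\ge6$. All electric modes with $\ell\ne1$ are
strictly positive.

A magnetic mode has the same angular integrals as an electric mode with $u=0$,
except that $\tr G_{TT}=0$. Removing $L^2\beta^2h^2$ from (\ref{qt}) gives
\begin{equation}
Q=L\int dx\,x^2\beta\big[(1+\beta)\dot h^2+(L-2)(1+\alpha)h^2\big]\ge0.
\label{mag}
\end{equation}

There remains the electric mode $\ell=1$. Here (\ref{ql}) is
\begin{equation}
q_1=\alpha(1+2\beta)g^2+2\beta(1+\beta)y^2+4\alpha\beta wy
-2(\alpha+\beta^2-V)w(g-y)+(3\alpha+2\alpha\beta+3\beta^2+V)w^2.
\end{equation}
We choose squares that vanish on translations and, when $m=0$, on chiral
rotations. Since $\theta>0$, we may define
\begin{equation}
a=\beta(1+\beta),\quad \nu=\frac{1+2\beta}{1+\beta},\quad
\gamma=\frac{k^2-1}\theta,\quad\Gamma=1+\gamma,\quad
\Sigma=\frac{2[\Gamma-(\nu-1)k^2]}{\nu k^2}.
\end{equation}
Using $\dot w=g-y-w$, $\dot a=-2\nu\theta a$ and (\ref{p}), comparison of
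coefficients gives
\begin{align}
q_1&=a\big[\nu k^2(g-\Sigma w)^2+2(y+\Gamma w)^2+2{\cal R}w^2\big]
+D[(2a\gamma-p)w^2],\label{dip}\\
{\cal R}&=2(\nu-1)+2\nu\theta\gamma-3\gamma-\gamma^2-\dot\gamma
-\tfrac12\nu k^2\Sigma^2.\nonumber
\end{align}
In this notation (\ref{k}) and the derivative of $\gamma$ read
\[
\dot k=k\theta(1-\Sigma)-\frac{m^2x^2}{1+2\beta},\qquad
\dot\gamma=\frac{k^2+\Gamma}{k\theta}\,\dot k-\gamma(\gamma+2-\theta).
\]
With $\theta\gamma=k^2-1$, the terms of ${\cal R}$ that do not contain $m^2$
add up to
\[
2(\nu-1)k^2-2\Gamma+\Sigma(k^2+\Gamma)-\tfrac12\nu k^2\Sigma^2
=\Sigma\big[\Gamma-(\nu-1)k^2-\tfrac12\nu k^2\Sigma\big]=0 .
\]
What is left is
\begin{equation}
{\cal R}=\frac{(k^2+\Gamma)\,m^2x^2}{(1+2\beta)k\theta}\ge0.
\label{R}
\end{equation}
So $Q\ge0$ in the whole pion sector.

\subsection{Kaon and $\eta$ fluctuations}

For $U_\epsilon=e^{i\epsilon\phi\lambda_8}U_0$ the Skyrme term does not change,
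and
\begin{equation}
Q=\int d^3x\big\{|\nabla\phi|^2+\tfrac13[4\mu^2-(2-c)m^2]\phi^2\big\}
\ge\int d^3x\,|\nabla\phi|^2.
\label{eta}
\end{equation}

For kaons we use the parametrization of Callan and Klebanov \cite{CK},
\[
U_\epsilon=Ae^{\epsilon\xi}A,\qquad
A=\diag(e^{iF\btau\cdot\hat\bx/2},1),\qquad
\xi=i\begin{pmatrix}0&\psi\\\psi^\dagger&0\end{pmatrix},
\]
and first rederive the static part of their quadratic form. Write
$A^{-1}\partial_iA=\frac12\omega_i+{\cal A}_i$ and
$\partial_iA\,A^{-1}=\frac12\omega_i-{\cal A}_i$. In the radial frame,
$\omega_i=i\Lambda_i\tau_i$ (no sum), ${\cal A}_r=0$ and
${\cal A}_T=(1-c)\tau_r\tau_T/(2x)$. Let $\nabla_i$ be the covariant derivative
with connection ${\cal A}_i$. Up to a common unitary conjugation,
\[
U_\epsilon^\dagger\partial_iU_\epsilon=\omega_i+\epsilon\nabla_i\xi
+\tfrac18\epsilon^2[\xi,[\xi,\omega_i]]+O(\epsilon^3).
\]
Commutation with $\omega_i$ acts on $\psi$ as multiplication by $\omega_i$. The
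su(2) part of the double commutator is $-|\psi|^2\omega_i$. Hence the density
of $Q$ is
\begin{align}
&\sum_i\big(|\nabla_i\psi|^2-\tfrac14\Lambda_i^2|\psi|^2\big)
+\big[\mu^2-\tfrac12m^2(1-c)\big]|\psi|^2\nonumber\\
&+\sum_{i<j}\Big[\tfrac14\Lambda_i^2|\nabla_j\psi|^2
+\tfrac14\Lambda_j^2|\nabla_i\psi|^2
+\tfrac32\Lambda_i\Lambda_j\re(\tau_i\nabla_i\psi)^\dagger\tau_j\nabla_j\psi
-\tfrac12\Lambda_i^2\Lambda_j^2|\psi|^2\Big].
\end{align}

Expand $\psi$ in normalized spinor harmonics ${\cal Y}_\kappa$, on which
$\btau\cdot\mathbf L=-(\kappa+1)$ and $\mathbf L^2=\kappa(\kappa+1)$, with
$\kappa=\pm1,\pm2,\dots$. They satisfy
\[
x\sum_T\tau_T\nabla_T{\cal Y}_\kappa=(\kappa+c)\tau_r{\cal Y}_\kappa,\qquad
x^2\sum_T\int_{S^2}|\nabla_T{\cal Y}_\kappa|^2=\kappa^2+c\kappa-\tfrac12s^2.
\]
The harmonics decouple, as do the real and imaginary parts of their
coefficients. For $\psi=f(x){\cal Y}_\kappa$ with $f$ real,
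\begin{align}
Q_\kappa={}&\int dx\big[(x^2+\tfrac12s^2)f'^2+\tfrac32(\kappa+c)sF'ff'
+W_\kappa f^2\big],\\
W_\kappa={}&\big[1+\tfrac14(\alpha+\beta)\big](\kappa^2+c\kappa-\tfrac12s^2)
+\tfrac34\beta(c\kappa+1-\tfrac12s^2)\nonumber\\
&-\tfrac14x^2\alpha-s^2(\tfrac12+\alpha+\tfrac12\beta)
+x^2\big[\mu^2-\tfrac12m^2(1-c)\big].\nonumber
\end{align}

For $\kappa=\pm1$ put $z_\kappa=(\kappa+c)F'/(2s)$. This is the logarithmic
derivative of $\sin(F/2)$ for $\kappa=1$, and of $\cos(F/2)$ for $\kappa=-1$.
By (\ref{EL0}),
\begin{align*}
(x^2+\tfrac12s^2)z_\kappa^2+[(x^2+2s^2)z_\kappa]'
={}&(\kappa+c)\big[c(1+\alpha+\beta)+\tfrac12m^2x^2\big]
-\tfrac14(x^2+2s^2)\alpha-\tfrac38\alpha(\kappa+c)^2\\
={}&W_\kappa-x^2\big[\mu^2-\tfrac12(1+\kappa)m^2\big].
\end{align*}
Subtracting the derivative of $(x^2+2s^2)z_\kappa f^2$ from the integrand gives
\begin{equation}
Q_{\kappa}=\int dx\Big\{(x^2+\tfrac12s^2)(f'-z_\kappa f)^2
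+x^2\big[\mu^2-\tfrac12(1+\kappa)m^2\big]f^2\Big\}\ge0,\qquad\kappa=\pm1.
\label{K1}
\end{equation}

For the higher waves put $n=|\kappa|-1\ge1$, and note that
$(sF')'=\beta(N+c)$. If $\kappa\le-2$, one integration by parts gives
\begin{equation}
Q_\kappa-Q_{-1}=n\int dx\Big\{\big[1+\tfrac14(\alpha+\beta)\big](n+2-c)
+\tfrac34\beta N\Big\}f^2\ge2n\int f^2dx.
\label{Kneg}
\end{equation}
If $\kappa\ge2$, then
\[
Q_\kappa-Q_1=n\int dx\Big\{\big[1+\tfrac14(\alpha+\beta)\big](n+2+c)f^2
+\tfrac34\beta cf^2+\tfrac32sF'ff'\Big\}.
\]
Split the last coefficient as $\frac32=\frac9{10}+\frac35$. Integrated by
parts, the first piece becomes $-\frac9{20}\beta(N+c)f^2$. The second piece is
combined with the square in (\ref{K1}):
\[
\tfrac12s^2(f'-z_1f)^2+\tfrac35n\,sF'ff'\ge
n\alpha\big[\tfrac3{10}(1+c)-\tfrac9{50}n\big]f^2.
\]
To bound $N$ from above we use (\ref{N}), then $2k\beta\le\alpha+\beta$, and
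then $p>0$:
\[
(1+2\beta)\beta N=(\alpha+\beta)c+2k\beta+m^2s^2
\le(1+c)(\alpha+\beta+\tfrac12V)\le(1+c)\alpha(\tfrac32+\beta).
\]
So $\beta N\le\frac32(1+c)\alpha$. Collecting terms,
\begin{equation}
Q_\kappa\ge n\int dx\Big\{n+2+c+\alpha\Big[\frac{7n}{100}+\frac{1-c}8\Big]
+\beta\Big[\frac{n+2+c}4+\frac{3c}{10}\Big]\Big\}f^2\ge2n\int f^2dx.
\label{Kpos}
\end{equation}

\subsection{Zero modes and nonlinear stability}

We need the regularity and decay of $U_0$. Its upper block is
$c+i\sqrt\beta\,\btau\cdot\bx$. By (\ref{origin}), the quantities $\dot c$,
$\ddot c$, $\dot k$, $\theta$ and $\dot\theta$ are $O(x^2)$, so $U_0$ has
bounded second derivatives at the origin. For large $x$ the right side of
(\ref{EL0}) is positive, so $F'=O(x^{-2})$. If $m>0$, then $p>0$ gives
$(1+2\beta)F'^2>m^2s^2$, and $F$ decays exponentially. Using $F=O(1/x)$ and
(\ref{EL0}) once more, we obtain
\begin{equation}
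|\partial^nU_0|\le C(1+x)^{-1-n}\quad(n=1,2),\qquad
m^2|U_0-1|\le C(1+x)^{-3}.
\label{decay}
\end{equation}

Let ${\cal H}$ be the Hilbert space of matrix fields $\eta\in L^6$ with
\[
\|\eta\|^2=\int d^3x\big(|\nabla\eta|^2+\langle\eta,\eta M\rangle\big)<\infty.
\]
Put $\Omega_{ij}(A,B)=\frac12(\partial_iA^\dagger\partial_jB
-\partial_jA^\dagger\partial_iB)$, with sums over $i<j$ understood. Then
(\ref{E}) is $\|U-1\|^2+\int|\Omega(U,U)|^2$. For $U=U_0+\eta$ this gives the
exact expansion
\begin{equation}
E[U]-E[U_0]=\|\eta\|^2+\int|\Omega_1\eta+\Omega(\eta,\eta)|^2
+2\int\langle\Omega(U_0,U_0),\Omega(\eta,\eta)\rangle
+\int\langle{\cal N},\eta\rangle.
\label{exact}
\end{equation}
Here $\Omega_1\eta=\Omega(U_0,\eta)+\Omega(\eta,U_0)$, and ${\cal N}$ is the
first variation without the constraint $U\in{\rm SU(3)}$. By (\ref{decay}),
$|{\cal N}|\le C(1+x)^{-3}$.

Since $U_0$ is critical, ${\cal N}$ is normal to SU(3) at $U_0(\bx)$. The
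normal component of $\eta$ is a quadratic function of its tangential component,
up to $O(|\eta|^3)$. This estimate is uniform because SU(3) is compact. In the
third term of (\ref{exact}) we integrate by parts, using the divergence
structure of minors \cite{Ball},
\begin{equation}
2\Omega_{ij}(A,B)=\partial_i(A^\dagger\partial_jB)-\partial_j(A^\dagger\partial_iB).
\label{div}
\end{equation}
The last two terms of (\ref{exact}) then become
\[
K(\eta)+O\Big(\int(1+x)^{-3}|\eta|^3\Big).
\]
The quadratic form $K$ consists of terms $\eta\eta$ and $\eta\nabla\eta$ with
coefficients $O((1+x)^{-3})$. By Hardy's inequality and Rellich's theorem,
${\cal H}$ embeds compactly in $L^2$ with weight $(1+x)^{-3}$. So $K$ is weakly
continuous on ${\cal H}$. For fields $\zeta$ tangent to SU(3) along $U_0$,
\begin{equation}
Q(\zeta)=\|\zeta\|^2+\int|\Omega_1\zeta|^2+K(\zeta),
\label{Q}
\end{equation}
and $Q$ is continuous on ${\cal H}$.

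The test fields used above are dense among the tangent fields in ${\cal H}$:
one cuts off and mollifies $U_0^\dagger\zeta$, and a point has zero capacity.
Hence $Q\ge0$ on all tangent fields. Each partial-wave bound, with its
nonnegative integrand restricted to a compact interval of $x$, also passes to
the limit. If $Q(\zeta)=0$, all these integrands vanish. Table \ref{tab} lists
the solutions.

\begin{table}[h]
\caption{Fields on which the partial-wave integrands vanish.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|l|l|}
\hline
Channel & Eq. & Solution & Meaning\\
\hline\hline
electric, $\ell\ne1$ & (\ref{sos}) & none & \\
electric, $\ell=1$ & (\ref{dip}) & $u=h=1/x$ & 3 translations\\
 & & $u=1/(ks)$, $h=-c/s$, if $m=0$ & chiral rotations, not in $L^6$\\
magnetic & (\ref{mag}) & $\ell=1$, $h=1$ & 3 isorotations\\
$\eta$ meson & (\ref{eta}) & $\phi=1$, if $\mu=0$ & not in $L^6$\\
kaon, $\kappa=1$ & (\ref{K1}) & $f=\sin(F/2)$, if $\mu=m$ & 4 strange flavor rotations\\
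kaon, $\kappa=-1$ & (\ref{K1}) & $f=\cos(F/2)$, if $\mu=0$ & not in $L^6$\\
kaon, $|\kappa|\ge2$ & (\ref{Kneg}), (\ref{Kpos}) & none & \\
\hline
\end{tabular}
\end{center}
\end{table}

Only the electric $\ell=1$ entry needs comment. For $m>0$, (\ref{dip}) and
(\ref{R}) force $w=g=y=0$. For $m=0$ the first-order system $g=\Sigma w$,
$y=-\Gamma w$ has the two independent solutions shown. The second has
$|\zeta|^2=Y^2+c^2|\nabla_SY|^2$, which does not decay.

Let ${\cal O}$ be the orbit of $U_0$ under translations and under conjugation
by the SU(3) matrices that commute with $M$. We have proved:

\begin{theorem}\label{T2}
For $0\le m\le\mu$, one has $Q(\zeta)\ge0$ for every tangent field
$\zeta\in{\cal H}$. Equality holds exactly on the tangent space of ${\cal O}$,
which has dimension $6$ if $\mu>m$ and $10$ if $\mu=m$.
\end{theorem}

We pass to the nonlinear energy by normalizing a sequence of competitors, a
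device familiar from the theory of strong local minima \cite{GM}. Put
$d(U)=\inf_{W\in{\cal O}}\|U-W\|$. Suppose there are finite-energy fields with
\begin{equation}
U_n\to U_0\ \text{ in }L^2_{\rm loc},\qquad E[U_n]-E[U_0]<d(U_n)^2/n.
\label{bad}
\end{equation}

Let $Z_a$ be a basis of the zero modes, and let $\chi\ge0$ be a nonzero smooth
function supported in an annulus. For a symmetry $T$ generated by the
corresponding generators, consider the numbers
$\int\langle TU_n-U_0,\chi Z_a\rangle$. The action of $T$ can be moved onto the
smooth factor $\chi Z_a$. So, as functions of $T$, these numbers converge with
all derivatives to the ones formed with $U_0$. The limit has Jacobian
$\int\chi\langle Z_b,Z_a\rangle$ at the identity. This matrix is invertible,
because the $Z_a$ are independent and analytic for $x>0$. By the inverse
function theorem we may apply symmetries $T_n\to1$ and assume that
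$\eta_n=U_n-U_0$ satisfies
\begin{equation}
\int\langle\eta_n,\chi Z_a\rangle=0 .
\label{orth}
\end{equation}
This preserves (\ref{bad}), which also shows that $\eta_n\ne0$.

Along a subsequence, $\zeta_n=\eta_n/\|\eta_n\|$ converges weakly in ${\cal H}$
to some $\zeta$ with $\|\zeta\|\le1$, and $\eta_n\to0$ almost everywhere. The
normal component of $\zeta_n$ is $O(|\eta_n||\zeta_n|)$, so $\zeta$ is tangent.
The $\eta_n$ are uniformly bounded, so the compact embedding gives
$\int(1+x)^{-3}|\eta_n||\zeta_n|^2\to0$. Dividing (\ref{exact}) by
$\|\eta_n\|^2\ge d(U_n)^2$, we obtain
\[
\frac1n>1+\int|\Omega_1\zeta_n+\Omega(\eta_n,\zeta_n)|^2+K(\zeta_n)+o(1).
\]
Thus $\Omega_1\zeta_n+\Omega(\eta_n,\zeta_n)$ is bounded in $L^2$. By
(\ref{div}), $\Omega(\eta_n,\zeta_n)\to0$ as a distribution. The weak $L^2$
limit of the sum is therefore $\Omega_1\zeta$. Lower semicontinuity and
(\ref{Q}) give
\[
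0\ge(1-\|\zeta\|^2)+Q(\zeta).
\]
Both terms are nonnegative, so $\|\zeta\|=1$ and $\zeta$ is a zero mode. But
(\ref{orth}) then forces $\zeta=0$. Hence no sequence (\ref{bad}) exists, and
we arrive at the main result.

\begin{theorem}\label{T3}
Let $0\le m\le\mu$. There are $R,\delta,c_0>0$ such that every finite-energy
{\rm SU(3)} field with $U-1\in L^6$ and $\int_{x<R}|U-U_0|^2d^3x<\delta$
satisfies
\begin{equation}
E[U]\ \ge\ E[U_0]+c_0\inf_{W\in{\cal O}}\|U-W\|^2.
\label{main}
\end{equation}
\end{theorem}

Taking $\mu>m$ and restricting to SU(2) fields gives the same statement for the
two-flavor model with any pion mass.

\section{Discussion and conclusions}

Equation (\ref{shrink}) turns the mass dependence found in Ref.~\cite{DPT} into
a property of every level sphere of the exact soliton. It also limits the rate.
In physical units a level radius is $r=X/(ef_\pi)=mX/m_\pi$. At fixed $e$,
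$f_\pi$ and $b$, the radius $r$ decreases with $m_\pi$ while $m_\pi r$
increases. At fixed $m_\pi>0$, lowering $e$ reduces $X$ but increases $r$. The
shrinking at small $e$ is thus a statement about the dimensionless size only.
The isoscalar radius, given by $R_I^2=(2/\pi)\int_0^\pi r^2\sin^2F\,dF$, obeys
the same laws.

The inequalities (\ref{shape}) also fix the signs of the classical stresses.
The radial pressure $p$ and the shear $2(\alpha-\beta)(\rho+\beta)$ are
positive at every radius and for every pion mass. These distributions were
computed numerically in Ref.~\cite{Ceb}, and positivity of the radial pressure
was proposed as a stability criterion in Ref.~\cite{PPS}.

For $m=b=0$, the uniqueness in Theorem \ref{T1} is contained in Ref.~\cite{MT}.
The case $\ell=0$, $m=0$ of (\ref{sos}) recovers by hand the absence of growing
radial modes proved in Ref.~\cite{CDSS}. To our knowledge, the massive case,
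the non-spherical pion waves, the kaon waves and Theorem \ref{T3} had not been
settled rigorously. In particular, the rigid rotator of Refs.~\cite{anw,gua},
together with translations, omits no zero mode.

Theorem \ref{T3} has a dynamical consequence. The kinetic energy is
nonnegative, with or without the Wess--Zumino term. Consider a solution that is
continuous in time in $L^6$, starts sufficiently close to ${\cal O}$, and has
total energy at most $E[U_0]+\varepsilon$ with $\varepsilon$ small. While it is
close to ${\cal O}$ in $L^6$, (\ref{main}) gives $d(U)^2\le\varepsilon/c_0$. By
Sobolev's inequality and continuity it can never leave this neighborhood. The
skyrmion is therefore orbitally stable, with no symmetry assumption, for as
long as such a solution exists.

Some questions remain open. Theorem \ref{T3} is local, and we have not shown
that the hedgehog is the global minimum of unit baryon number. Its constants
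are not explicit. Theorem \ref{T1} covers all three fits of Ref.~\cite{DPT},
but Theorems \ref{T2} and \ref{T3} cover only the two with $f_K=f_\pi$. At the
physical ratio $f_K/f_\pi$ the derivative symmetry breaking terms add
contributions to $Q$ that we have not estimated. Finally, all statements here
are classical, and they do not address the accuracy of the rigid rotator for
the exotic multiplets.

\begin{thebibliography}{99}
\bibitem{sky} T.~H.~R. Skyrme, Proc. R. Soc. London A {\bf 260}, 127 (1961).
\bibitem{wit} E. Witten, Nucl. Phys. B {\bf 223}, 422 and 433 (1983).
\bibitem{anw} G.~S. Adkins, C.~R. Nappi and E. Witten, Nucl. Phys. B {\bf 228},
552 (1983); G.~S. Adkins and C.~R. Nappi, Nucl. Phys. B {\bf 233}, 109 (1984).
\bibitem{gua} E. Guadagnini, Nucl. Phys. B {\bf 236}, 35 (1984).
\bibitem{DPT} G. Duplan\v ci\'c, H. Pa\v sagi\'c and J. Trampeti\'c,
arXiv:hep-ph/0405029.
\bibitem{KL} L.~V. Kapitanski and O.~A. Ladyzhenskaya, Zap. Nauchn. Sem. LOMI
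{\bf 127}, 84 (1983).
\bibitem{MT} J.~B. McLeod and W.~C. Troy, Proc. R. Soc. Edinburgh A {\bf 118},
271 (1991).
\bibitem{CDSS} M. Creek, R. Donninger, W. Schlag and S. Snelson,
\emph{Linear stability of the Skyrmion}, arXiv:1603.03662.
\bibitem{Jeong} U. Jeong, \emph{Stable soliton resolution for the corotational
Skyrme model}, arXiv:2611.05352.
\bibitem{WE} H. Walliser and G. Eckart, Nucl. Phys. A {\bf 429}, 514 (1984);
M.~P. Mattis and M. Karliner, Phys. Rev. D {\bf 31}, 2833 (1985).
\bibitem{CK} C.~G. Callan and I. Klebanov, Nucl. Phys. B {\bf 262}, 365 (1985).
\bibitem{Est} M.~J. Esteban, Commun. Math. Phys. {\bf 105}, 571 (1986);
F. Lin and Y. Yang, Commun. Math. Phys. {\bf 249}, 273 (2004).
\bibitem{LM} X. Li and C. Melcher, arXiv:1711.07717.
\bibitem{planar} X. Duan, arXiv:2610.39651; G. Di Fratta, C.~B. Muratov,
T.~M. Simon and V.~V. Slastikov, arXiv:2611.02141; X. Li, arXiv:2611.35580.
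\bibitem{Man} N.~S. Manton, Commun. Math. Phys. {\bf 111}, 469 (1987).
\bibitem{McC} R.~J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\bibitem{Ball} J.~M. Ball, Arch. Ration. Mech. Anal. {\bf 63}, 337 (1977).
\bibitem{GM} Y. Grabovsky and T. Mengesha, Trans. Amer. Math. Soc. {\bf 361},
1495 (2009).
\bibitem{Ceb} C. Cebulla, K. Goeke, J. Ossmann and P. Schweitzer,
arXiv:hep-ph/0703025.
\bibitem{PPS} I.~A. Perevalova, M.~V. Polyakov and P. Schweitzer,
Phys. Rev. D {\bf 94}, 054024 (2016).
\end{thebibliography}

\end{document}
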